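\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Integral test for Fleming-Viot process]{Integral test for Fleming-Viot process with any number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Integral test, Law of Iterated Logarithm, Fleming-Viot type process, tail estimates, iterated random sequence}

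\begin{document}

\begin{abstract}
We consider the Fleming-Viot type process with $N\geq 2$ Brownian particles on the half-line. We prove integral tests for the upper envelopes of the branching points, the highest particle and the spine. The tests depend on $N$ through the exponent $\log_2N$. They sharpen the Law of Iterated Logarithm of Burdzy, Ko\l{}odziejek and Tadi\'c, and extend it from two particles to any number. For the associated recursion $X_n=A_nX_{n-1}+B_n$ we find the left tail, up to constant factors, and the exact lower envelope.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the problem on Fleming-Viot processes which motivated the work of Burdzy, Ko\l{}odziejek and Tadi\'c \cite{IED,LDM} on the stochastic fixed point equation. In the model, introduced in \cite{BHM}, $N$ particles move as independent Brownian motions in $(0,\infty)$, and a particle that hits $0$ jumps onto another one, chosen uniformly. Let $T_n$ be the time of the $n$-th jump and let $Y_n$ be its landing point. With $T_0=0$ and $Y_0=1$, the variables $X_n=T_n/Y_n^2$ satisfy
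\begin{equation}\label{rec}
X_n=A_nX_{n-1}+B_n,\qquad A_n=\frac{Y_{n-1}^2}{Y_n^2},\quad B_n=\frac{T_n-T_{n-1}}{Y_n^2}.
\end{equation}
For two particles starting at $1$ the coefficients are i.i.d. The local dependence measure was developed in \cite{LDM} to find the logarithmic left tail and the lower envelope of such recursions. It led to the following theorem \cite[Thm.~7.1]{LDM}. If $N=2$ then, a.s.,
\begin{equation}\label{lil}
\limsup_{n\to\infty}\frac{Y_n}{\sqrt{2T_n\log\log T_n}}=1.
\end{equation}

We will replace \eqref{lil} with a necessary and sufficient condition, valid for every $N\geq2$. Let $\alpha=\log_2N$ and
\begin{equation}\label{q}
q_0(x)=x^{-1}(\log x)^{\alpha-1}e^{-x^2/2},\qquad q_1(x)=x(\log x)^{\alpha}e^{-x^2/2}.
\end{equation}
Our main result, Theorem \ref{main}, says that for every nondecreasing $\psi\geq 2$, a.s.,
\[
Y_n>\sqrt{T_n}\,\psi(T_n)\ \text{ infinitely often}\quad\Longleftrightarrow\quad\int_1^\infty q_0(\psi(t))\frac{dt}t=\infty .
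\]
The highest particle and the spine obey the same test with $q_1$ in place of $q_0$. The classical tests use $xe^{-x^2/2}$ for Brownian motion (Kolmogorov) and $x^3e^{-x^2/2}$ for the three-dimensional Bessel process (Dvoretzky and Erd\H{o}s); see \cite[Secs.~1.8, 4.12]{IM}. So the spine has the same Law of Iterated Logarithm as the Bessel process, as suggested in \cite{LDM}, but it has different upper functions.

Burdzy and Tadi\'c \cite{BT} proved that the laws of the two-particle spine and of that Bessel process are mutually singular. Kwa\'snicki \cite{Kw} found the stationary distribution of the branching points for two particles driven by a symmetric Markov process; see Remark \ref{rem:kw}. Le Bihan and Ko\l{}odziejek \cite{LK} adapted the local dependence measure to right tails, again for i.i.d.\ coefficients. We know of no earlier integral test for this model, and of no version of \eqref{lil} for $N\geq3$. In that case the particles do not all meet at time $T_n$, so the source of independence in \eqref{rec} is lost, and we use a different method.

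Here is an informal explanation of $\alpha$. After scaling, the rare event is that one particle moves with unit speed until time $t=x^2$. A copy of it made at time $u$ returns to $0$ at a time of order $u^2$. So in every interval $[u,u^2]$ the fast particle acquires $N$ descendants, and any of them may continue the fast motion. About $\log_2\log t$ such intervals produce the factor $(\log t)^\alpha$. For the branching points we must also show that a jump falls in $[t,2t]$ with weighted probability of order $1/\log t$, for every large $t$. This local estimate is the main part of the proof.

\subsection{Organization of the paper}
Section \ref{sec:general} contains the notation and three basic lemmas.

In Section \ref{sec:chain} we introduce a scale invariant Markov chain which approximates the particles left behind by a fast particle. In Section \ref{sec:fast} we use it to estimate the branching along a fast path.

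In Section \ref{sec:tail} we average over the path and obtain upper and lower tail estimates of the same order.

The integral test (Theorem \ref{main}) is proved in Section \ref{sec:test}.

In Section \ref{sec:rec} we apply these results to the recursion \eqref{rec}. One technical lemma is proved in the appendix.

\section{General results on Fleming-Viot process}\label{sec:general}

We fix $N\geq2$, so $\alpha\geq1$. The letters $c$ and $C$ denote positive finite constants which may change from line to line. Unless we say otherwise, they depend only on $N$. We write $\E[\xi;F]=\E[\xi\1_F]$.

Particle $i$ is given a Brownian motion $W_i$ and a sequence of \emph{targets}, each uniform on the other $N-1$ particles. All these objects are independent. The position $V_i(t)$ has the increments of $W_i$, except that on hitting $0$ the particle jumps onto its next target. The starting point $V(0)\in(0,\infty)^N$ is arbitrary and nonrandom. The $\sigma$-field $\F_t$ records the Brownian motions and the targets used up to time $t$. Let
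\[
M(t)=\max_iV_i(t),\qquad m(t)=\min_iV_i(t).
\]
Note that $M$ is continuous. It is proved in \cite{BBP} that $T_n\to\infty$, a.s., for $N$ particles driven by a $\nu$-dimensional Bessel process with $N\nu\geq2$. Our case is $\nu=1$.

A \emph{line} is a continuous path which follows one particle at a time, and may switch to a particle that jumps onto the current one, at the time of that jump. Every particle at time $t$ is the endpoint of a unique line on $[0,t]$, its \emph{ancestral line}. This defines ancestors and descendants. There is, a.s., a unique line defined on $[0,\infty)$, see \cite{BB}. It is called the \emph{spine}, and we denote it by $Z$. Let
\[
\omega(s,t)=\max_i\sup_{v,v'\in[s,t]}|W_i(v)-W_i(v')|,\qquad \Delta(s,t)=(N+1)\omega(s,t).
\]
We will often use the standard bound
\begin{equation}\label{gauss}
\P(\omega(s,t)\geq y)\leq 2N\exp\big(-y^2/(8(t-s))\big).
\end{equation}

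\begin{lemma}\label{line}
Within the time interval $[s,t]$, the oscillation of every line, and that of $M$, is at most $\Delta(s,t)$.
\end{lemma}
\begin{proof}
Write $\omega=\omega(s,t)$. A particle which the line leaves at a height above $\omega$ cannot reach $0$ by time $t$, so it cannot carry the line again. Hence on a subinterval where the line stays above $\omega$, it has at most $N$ Brownian pieces and moves by at most $N\omega$. If it visits $[0,\omega]$ between two times then, for the same reason, its values at both times lie in $[0,(N+1)\omega]$. To bound an increase of $M$, follow the ancestral line of the highest particle. To bound a decrease, follow the highest particle forward until it hits $0$.
\end{proof}

\begin{defin}
Let $R$ be a positive continuous function on a time interval beginning at $r$. In the \emph{guided system}, one particle is replaced by a \emph{guide} which moves along $R$. The other $N-1$ \emph{free} particles start from $z\in(0,\infty)^{N-1}$ at time $r$ and follow the usual rules. The law of the system is denoted by $\P^R_{r,z}$, and $K(s,t]$ is the number of jumps onto the guide in $(s,t]$.
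\end{defin}

In a guided system, $V$, $m$, $\omega$ and $\Delta$ refer to the free particles, and Lemma \ref{line} applies to lines made of free particles.

\begin{lemma}\label{moments}
In the original or in a guided system, let $H$ be the number of jumps in $(s,t]$ that land in $[a,\infty)$. If $t-s\leq\ell a^2$ and $p\geq1$ then $\E[p^H\mid\F_s]\leq C(N,p,\ell)$.
\end{lemma}
\begin{proof}
By scaling, let $a=1$. Between two such jumps of particle $i$, the motion $W_i$ falls by at least $1$. So their number is at most $1+H_i$, where $H_i$ counts the successive falls by $1$ completed in $[s,t]$. The times needed for these falls are independent copies of a variable $\sigma>0$. Thus $\P(H_i\geq n)\leq e^{\beta\ell}(\E e^{-\beta\sigma})^n$, and it suffices to take $\beta$ large.
\end{proof}

In particular, jumps do not accumulate in a guided system, because every sequence of targets contains the guide infinitely often.

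The next lemma is a many-to-one formula, of the type familiar from branching processes (see \cite{HR}). Let $F\geq0$ be a functional of a line on $[r,t]$, of the times of jumps onto it, and of the unordered positions of the other $N-1$ particles during $[r,t]$. Let $F_j$ be its value for the ancestral line of particle $j$ at time $t$.

\begin{lemma}\label{many}
Fix $i$, and let $z$ be $V(r)$ with the $i$-th coordinate removed. Then
\[
\E\Big[\sum_{j}F_j\ \Big|\ \F_r\Big]=\int\1_{\{R>0\text{ on }[r,t]\}}\,\E^R_{r,z}\big[2^{K(r,t]}F\big]\,P(dR),
\]
where $j$ runs over the descendants of particle $i$ at time $r$, and $P$ is the law of Brownian motion starting from $V_i(r)$ at time $r$.
\end{lemma}
\begin{proof}
Whenever a particle jumps onto the particle named $i$, exchange their names with probability $1/2$. The two particles are at the same place, so the renamed system has the same law as the original one. In it, until its first visit to $0$, particle $i$ is a Brownian motion, and given its path the others form the guided system. On the other hand, given the original process, the name $i$ follows the ancestral line of a descendant $j$ with probability $2^{-K}$, where $K$ is the number of jumps onto that line. So both sides equal the expectation of $2^KF$ for the renamed particle $i$, on the event that it avoids $0$.
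\end{proof}

\section{Absorbing system and limiting chain}\label{sec:chain}

\begin{defin}
The \emph{absorbing system} is the guided system with $r=0$ and $R\equiv\infty$. A particle that arrives at $\infty$ stays there and remains a possible target. We write $\Q_z$ for its law and $\zeta=(\zeta_1<\dots<\zeta_{N-1})$ for the arrival times. We set $\pi_i=0$ if the $i$-th arriving particle jumps onto the guide, and $\pi_i=l$ if it jumps onto the $l$-th arriving particle.
\end{defin}

The choice among the particles at $\infty$ does not affect the motion. Hence $\pi_i$ is uniform on $\{0,\dots,i-1\}$, and $\pi_1,\dots,\pi_{N-1},\zeta$ are independent.

Consider a guided system from some time $s$ on. Regard the guide as located at $\infty$, and do the same with every particle that jumps onto a particle so regarded. We call the latter \emph{newcomers}. Until a newcomer hits $0$, we see an absorbing system. We stop observing at that moment or at a given time $t$, whichever comes first, and continue the absorbing system with fresh randomness. The result is the absorbing system \emph{attached to} $[s,t]$.

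Let $z_{\min}$ and $z_{\max}$ denote the extreme coordinates of $z$.

\begin{lemma}\label{tails}
For $t,y>0$,
\[
\Q_z(\zeta_1\leq t)\leq Ce^{-z_{\min}^2/(2t)},\qquad \Q_z(\zeta_{N-1}>yz_{\max}^2)\leq Cy^{-c}.
\]
The second bound also holds for the last arrival time if some free particles start at $\infty$ and $z_{\max}$ is the largest finite coordinate.
\end{lemma}
\begin{proof}
The first bound holds because some particle must hit $0$ by time $\zeta_1$. For the second, assume that $z_{\max}=1$. Put $s_0=0$, $a_0=1$, $s_{l+1}=s_l+a_l^2$ and $a_{l+1}=a_l+\Delta(s_l,s_{l+1})$. By Lemma \ref{line}, all finite positions at time $s_l$ are at most $a_l$. The ratios $a_{l+1}/a_l$ are i.i.d.\ and square integrable, so $\E s_l\leq C_1^l$ for some $C_1>1$. Given $\F_{s_l}$, with probability at least $c$, every $W_i$ decreases by at least $a_l$ over $[s_l,s_{l+1}]$ and the next target of every particle is the guide. Then all particles have arrived by time $s_{l+1}$. Hence $\Q_z(\zeta_{N-1}>y)\leq(1-c)^l+C_1^l/y$. For $y\geq 1$, take $l=\lfloor\log y/(2\log C_1)\rfloor$.
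\end{proof}

The following lemma is proved in the appendix. Its constant does not depend on the ratios between the coordinates of $z$.

\begin{lemma}\label{smooth}
For all $z,\wt z\in(0,\infty)^{N-1}$ and Borel sets $\Gamma$,
\[
\big|\Q_z(\zeta\in\Gamma)^{1/2}-\Q_{\wt z}(\zeta\in\Gamma)^{1/2}\big|\leq C\max_i|\log(z_i/\wt z_i)|.
\]
Consequently, the total variation distance between the two laws of $\zeta$ satisfies a bound of the same form.
\end{lemma}

By scaling, $\Q_z(\zeta_i\leq e^{2h}t)=\Q_{e^{-h}z}(\zeta_i\leq t)$. So Lemmas \ref{smooth} and \ref{tails} give, for $t<t'$,
\begin{equation}\label{dens}
\Q_z(t<\zeta_i\leq t')\leq C\log(t'/t)\,\Q_z(\zeta_i\leq t')^{1/2}\leq C\log(t'/t)\,e^{-z_{\min}^2/(4t')}.
\end{equation}

\begin{defin}
Fix $\theta\in[1,2]$. The \emph{limiting chain} $(z^k)_{k\geq0}$ evolves as follows. Given the past, draw $(\zeta^k,\pi^k)$ from $\Q_{z^k}$ and set, for $i=1,\dots,N-1$,
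\[
z^{k+1}_i=\theta\zeta^k_i\quad\text{if }\pi_i^k=0,\qquad z^{k+1}_i=z^{k+1}_l\quad\text{if }\pi_i^k=l\geq1.
\]
Its \emph{weight} is $w_k=2^{\#\{(l,i):\ l<k,\ \pi^l_i=0\}}$.
\end{defin}

The sequence $\Pi=(\pi^k)_{k\geq0}$ is i.i.d., and
\begin{equation}\label{weight}
\E w_k=\Big(\prod_{i=1}^{N-1}\frac{i+1}i\Big)^k=N^k.
\end{equation}
Given $\Pi$ and $\zeta^0,\dots,\zeta^{k-1}$, the vector $\zeta^k$ still has the law of $\zeta$ under $\Q_{z^k}$. By Brownian scaling, given $\Pi$, multiplying $z^0$ by $e^h$ multiplies $z^k$ by $\exp(2^kh)$ and $\zeta^k$ by $\exp(2^{k+1}h)$, in law.

Let $\xi_k\geq0$ be the smallest number such that all $\theta\zeta^k_i$ lie in $[e^{-\xi_k}(z^k_{\min})^2,e^{\xi_k}(z^k_{\max})^2]$. By Lemma \ref{tails}, whatever the value of $z^k$,
\begin{equation}\label{xi}
\P(\xi_k>y\mid z^k,\Pi)\leq Ce^{-cy}.
\end{equation}

\begin{lemma}\label{chain}
Let $z^0$ be arbitrary and $k\geq0$.
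\begin{enumerate}[(i)]
\item If $\Xi$ is $\log\zeta_i^k$ or $\log z^k_{\min}$ then $\P(y<\Xi\leq y+1\mid\Pi)\leq C2^{-k}$ for all $y\in\R$.
\item $\E[\,2^{-k}|\log z^k_{\min}|\mid\Pi\,]\leq\max_i|\log z_i^0|+C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $k\geq1$ and condition on $\Pi$. By scaling, the probability of $\{\Xi\leq y+1\}$ for the starting point $z^0$ equals that of $\{\Xi\leq y\}$ for the starting point $e^{-h}z^0$, where $0<h\leq2^{-k}$. The law of $\Xi$ depends on the starting point only through the law of $\zeta^0$. Now apply Lemma \ref{smooth}.

(ii) We have $2\log z^k_{\min}-\xi_k\leq\log z_i^{k+1}\leq2\log z^k_{\max}+\xi_k$. By induction, $2^{-k}|\log z^k_{\min}|\leq\max_i|\log z^0_i|+\sum_{l\geq0}2^{-l-1}\xi_l$, and \eqref{xi} applies.
\end{proof}

We say that $R$ is \emph{$\theta$-regular} on a subinterval of $[8,\infty)$ if $|R(t)-\theta t|\leq t^{2/3}$ there. For $\theta\in[1,2]$ this implies $t/2\leq R(t)\leq5t/2$. Let $\eta=1/(20N)$. A vector is \emph{$u$-central} if its coordinates lie in $[u^{1/2+2\eta},u^{1-2\eta}]$. Given $u_0$, we will always write
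\[
u_k=u_0^{2^k}.
\]

\begin{propo}\label{coupling}
Let $u_0$ be larger than a constant depending on $N$. Suppose that $\theta\in[1,2]$, $R$ is $\theta$-regular on $[u_0,\infty)$, and $z$ is $u_0$-central. One can construct a guided system with law $\P^R_{u_0,z}$, a limiting chain with $z^0=z$, a random $\kappa\in\{0,1,\dots,\infty\}$ and a filtration $(\G_k)$ with the following properties.
\begin{enumerate}[(a)]
\item The guided system up to time $u_k$, the vectors $(\zeta^l,\pi^l)_{l<k}$ and the event $\{\kappa<k\}$ are $\G_k$-measurable. Given $\G_k$, each of the two processes continues from its current state according to its own law.
\item If $k<\kappa$ then the jumps onto the guide in $(u_k,u_{k+1}]$ occur exactly at the times $\zeta^k_i$ with $\pi^k_i=0$.
\item If $k\leq\kappa$ then, after relabeling, $|\log(V_i(u_k)/z_i^k)|\leq u_k^{-\eta/4}$ for all $i$.
\item $\P(\kappa=k)\leq Cu_0^{-c(3/2)^k}$ for $0\leq k<\infty$.
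\end{enumerate}
\end{propo}
\begin{proof}
Put $\eta_k=\eta(1+(3/4)^k)$. We proceed by induction, and show also that
\begin{equation}\label{range}
u_k^{1/2+\eta_k}\leq z_i^k\leq u_k^{1-\eta_k}\qquad\text{on }\{\kappa\geq k\}.
\end{equation}
This and (c) hold for $k=0$. On $\{\kappa<k\}$ we run the two processes independently. Suppose that $\kappa\geq k$, condition on $\G_k$, and write $u=u_k$.

Run the guided system on $[u,u^2]$. Let $(\wt\zeta,\wt\pi)$ be the arrival times, on the original clock, and the choices in the attached absorbing system. Thus $\wt\zeta$ has the law of $(u+\zeta_i)_i$ under $\Q_{V(u)}$. Under $\Q_{z^k}$, on the event $\omega(0,u)\leq u^{1/2+\eta/2}$, no particle hits $0$ by time $u$, and every position changes by a factor between $1-u^{-\eta/2}$ and $1+u^{-\eta/2}$. We use \eqref{gauss}, the Markov property at time $u$, (c) and Lemma \ref{smooth}. They show that the law of $\wt\zeta$ is within total variation distance $Cu^{-\eta/4}$ of the law of $\zeta$ under $\Q_{z^k}$. So we can draw $(\zeta^k,\pi^k)$ with the correct law in such a way that the first of the three conditions
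\begin{equation}\label{three}
(\zeta^k,\pi^k)=(\wt\zeta,\wt\pi),\qquad\xi_k\leq2(\eta_k-\eta_{k+1})\log u,\qquad\Delta(u,u^2)\leq u^{1+\eta}
\end{equation}
fails with probability at most $Cu^{-\eta/4}$. This uses no information about the guided system after time $u^2$. Let $\G_{k+1}$ record everything drawn so far, and set $\kappa=k$ if one of the conditions fails. Then (a) holds. Since $2(\eta_k-\eta_{k+1})\log u=(\eta/2)(3/2)^k\log u_0$, (d) follows from \eqref{xi} and \eqref{gauss}.

Suppose that \eqref{three} holds. The second condition places all $\theta\zeta_i^k$ in $[u^{1+2\eta_{k+1}},u^{2-2\eta_{k+1}}]$, which gives \eqref{range} for $k+1$. Until a newcomer hits $0$, all jumps onto the guide occur at times $\zeta^k_i$, and so at heights at least $u^{1+2\eta}/4>\Delta(u,u^2)$. By Lemma \ref{line}, no newcomer hits $0$ by time $u^2$. Since $\zeta^k_{N-1}<u^2$, we obtain (b), and all free particles are newcomers at time $u^2$. The ancestral line of the $i$-th newcomer left the guide at time $z_i^{k+1}/\theta$. Hence its position at time $u^2$ differs from $z_i^{k+1}$ by at most $u^{1+\eta}+(z_i^{k+1})^{2/3}$. The relative error is at most $u^{-\eta}+u^{-1/3}$, which gives (c) for $k+1$.
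\end{proof}

By (d), for every fixed $\beta>1$, uniformly in $\theta$, $R$ and $z$,
\begin{equation}\label{small}
\sum_{k\geq0}\beta^{k+1}\P(\kappa=k)^{1/2}\to0,\qquad u_0\to\infty.
\end{equation}

\section{Branching along a fast path}\label{sec:fast}

Let $G(r,t)$ be the event that all free particles are in $(0,3s]$ at every time $s\in[r,t]$. The goal of this section is the following estimate for the weights in Lemma \ref{many}.

\begin{thm}\label{fast}\

(i) There is $r_0$ such that if $r_0\leq r\leq t$ and $R$ is $1$-regular on $[r,t]$ then, for all $z$,
\begin{align}
\E^R_{r,z}\big[2^{K(r,t]};G(r,t)\big]&\leq C(\log t)^\alpha,\label{up1}\\
\E^R_{r,z}\big[2^{K(r,t]}e^{-m(t)^2/32};G(r,t)\big]&\leq Ct^{-1}(\log t)^{\alpha-1}\qquad\text{if }t\geq2r.\label{up0}
\end{align}

(ii) There are $a\geq1$ and $U\geq8$ with the following property. Let $u_0\geq U$ and $z=u_0^{3/4}e^hy$, where $h$ and $y$ are independent and uniform on $[-a,a]$ and $[1,2]^{N-1}$. If $\theta\in[1,2]$ and $R$ is $\theta$-regular on $[u_0,u_k]$ then the guided system starting from the random point $z$ at time $u_0$ satisfies
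\begin{equation}\label{low}
\E\big[2^{K(u_0,u_k]}\big]\geq cN^k,\qquad\E\Big[2^{K(u_0,u_k]};\ \tfrac13\leq u_k^{-3/4}m(u_k)\leq8\Big]\geq c(N/2)^k.
\end{equation}
\end{thm}

A path that is $\theta$-regular on a compact interval stays regular when it is continued with slope $\theta$. So we may assume regularity on a half-line. We need two lemmas.

\begin{lemma}\label{enter}
Let $r$ be large, let $R$ be $1$-regular on $[r,\infty)$, and let $z\in(0,3r]^{N-1}$. There is a nonrandom $u\in[r,r^2]$ such that $\P^R_{r,z}(V(u)\text{ is not $u$-central})\leq Cr^{-c}$.
\end{lemma}
\begin{proof}
One of the $N$ intervals $(1+(l-1)/N,1+l/N)$, $1\leq l\leq N$, contains none of the $N-1$ numbers $2\log z_i/\log r$. Choose $u$ so that $\log u/\log r$ is its midpoint. Let $\gamma=1/(2N)$. Then $r^{1+\gamma}\leq u\leq r^{2-\gamma}$, and each free particle is either \emph{low}, $z_i^2\leq ur^{-\gamma}$, or \emph{high}, $z_i^2\geq ur^\gamma$. Let $d=\sqrt u\,r^{\gamma/2}\leq r$. The guide stays in $[d/2,\infty)$.

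Except on an event of probability $C\exp(-cr^\gamma)$, we have $\Delta(r,u)\leq d/4$. Then no descendant of the guide or of a high particle hits $0$ by time $u$. Consider the absorbing system attached to $[r,u]$, with the high particles placed at $\infty$ from the start. By Lemma \ref{tails}, except on an event of probability $Cr^{-c}$, its last arrival occurs by time $r+ur^{-\gamma/2}\leq2ur^{-\gamma/2}$, and then there are no more jumps until time $u$.

Outside both exceptional events, every free particle at time $u$ descends from a high particle, or from a jump onto the guide made by time $2ur^{-\gamma/2}$. So it lies within $d/4$ of $[d/2,3ur^{-\gamma/2}]$. Since $d\leq ur^{-\gamma}$ and $r^{\gamma/2}\geq u^{1/(8N)}$, it lies in $[u^{1/2+1/(8N)}/4,\,4u^{1-1/(8N)}]$. Finally, $2\eta<1/(8N)$.
\end{proof}

\begin{lemma}\label{increment}
There is $r_0$ such that if $r_0\leq r\leq t$ and $R$ is $1$-regular on $[r,\infty)$ then, for all $z$,
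\[
\E^R_{r,z}\big[2^{K(r,9t]}-2^{K(r,t]};G(r,t)\big]\leq C(\log t)^{\alpha-1}.
\]
\end{lemma}
\begin{proof}
Fix $t$ and let $D$ be the supremum of the left hand side over $r\in[r_0,t]$, $R$ and $z$. It is finite by Lemma \ref{moments}. Consider particular $r$, $R$ and $z$. We may assume that $z_{\max}\leq3r$. Let $u_0$ be the time given by Lemma \ref{enter}. If $V(u_0)$ is not $u_0$-central, let $S=u_0$. Otherwise apply Proposition \ref{coupling} from time $u_0$, and let $S=u_{\kappa+1}$, where $u_\infty=\infty$.

By Lemma \ref{moments}, $4^{K(r,u_0]}$ and each $4^{K(u_k,u_{k+1}]}$ have conditional expectations at most $C$, given the past. The Cauchy-Schwarz inequality, Lemma \ref{enter} and \eqref{small} show that, for large $r_0$,
\[
\E\big[2^{K(r,S]};S<\infty\big]\leq1/2.
\]
Let $I=(2^{K(r,9t]}-2^{K(r,t]})\1_{G(r,t)}$, and condition on the past at time $S<\infty$. If $S\leq t$, the conditional expectation of $I$ is at most $2^{K(r,S]}D$, by Proposition \ref{coupling} (a). If $S>t$, it is at most $C2^{K(r,S]}$, by Lemma \ref{moments}. Thus
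\[
\E[I;S<\infty]\leq(D+C)/2.
\]

The difference $2^{K(r,9t]}-2^{K(r,t]}$ is the sum of $2^{K(r,s]-1}$ over the times $s\in(t,9t]$ of jumps onto the guide. By Proposition \ref{coupling} (b), on $\{S=\infty\}$,
\[
I\leq2^{K(r,u_0]}\Big(1+\sum_k\sum_{i=1}^{N-1}w_{k+1}\1_{\{t<\zeta_i^k\leq9t\}}\Big),
\]
where we sum over $k$ such that $(u_k,u_{k+1}]$ meets $(t,9t]$. There are at most two such $k$, and they satisfy $2^k\leq\log(9t)$. The weights are functions of $\Pi$. So by \eqref{weight} and Lemma \ref{chain} (i), given the past at time $u_0$, each term has expectation at most
\[
CN^{k+1}2^{-k}=CN2^{k(\alpha-1)}\leq C(\log t)^{\alpha-1}.
\]
We conclude that $D\leq C(\log t)^{\alpha-1}+(D+C)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
(i) Let $t_l=9^{-l}t$ and choose $n$ with $t_n\in[r,9r)$. Then
\[
2^{K(r,t]}=2^{K(r,t_n]}+\sum_{l=1}^n\big(2^{K(r,9t_l]}-2^{K(r,t_l]}\big).
\]
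Since $G(r,t)\subset G(r,t_l)$ and $n\leq\log t$, Lemmas \ref{moments} and \ref{increment} give \eqref{up1}.

The lowest free particle at time $s$ hits $0$ by time $s+\ell$ with conditional probability at least $c\exp(-m(s)^2/\ell)$. Its target is the guide with probability $1/(N-1)$. Hence
\begin{equation}\label{basic}
e^{-m(s)^2/\ell}\leq C\,\E\big[2^{K(s,s+\ell]}-1\mid\F_s\big].
\end{equation}
So the left hand side of \eqref{up0} is at most
\begin{equation}\label{mid}
C\,\E\big[2^{K(r,t/2]}\big(2^{K(t/2,t+32]}-2^{K(t/2,t]}\big);G(r,t/2)\big].
\end{equation}
Consider the absorbing system attached to $[t/2,t+32]$. If $\Delta(t/2,t+32)<t/4$ then no newcomer hits $0$. In this case there are at most $N-1$ jumps onto the guide, and they occur at arrival times. We apply \eqref{dens} on this event. On its complement we use the Cauchy-Schwarz inequality, \eqref{gauss} and Lemma \ref{moments}. We obtain
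\[
\E\big[2^{K(t/2,t+32]}-2^{K(t/2,t]}\mid\F_{t/2}\big]\leq Ct^{-1}e^{-m(t/2)^2/(4t)}+Ce^{-ct}.
\]
Insert this in \eqref{mid}. For the first term use \eqref{basic} with $s=t/2$, $\ell=4t$, and then Lemma \ref{increment} with $t/2$ in place of $t$. For the second term use \eqref{up1}. This proves \eqref{up0}.

(ii) Start the limiting chain from $z$, and let $F=\{0<\log z^k_{\min}-\frac34\log u_k\leq1\}$. Given $\Pi$, the variable $\log z^k_{\min}-\frac34\log u_k$ has the law of $2^k(h+\Xi)$. Here $\Xi$ is the value of $2^{-k}\log z^k_{\min}$ for a chain starting from $y$, independent of $h$. By Lemma \ref{chain} (ii) we can fix $a$ so that $\P(|\Xi|\leq a-1\mid\Pi)\geq1/2$. Then $\P(F\mid\Pi)\geq2^{-k}/(4a)$, so
\[
\E[w_k;F]\geq(N/2)^k/(4a).
\]
For large $U$ the point $z$ is $u_0$-central, and we can apply Proposition \ref{coupling}. For $l<k$, condition on $\G_{l+1}$ and use $w_{l+1}\leq2^{N(l+1)}$, \eqref{weight} and Lemma \ref{chain} (i). This gives
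\begin{align*}
\E[w_k;\kappa=l]&\leq2^{N(l+1)}\P(\kappa=l)N^k,\\
\E[w_k;F,\kappa=l]&\leq C2^{N(l+1)}\P(\kappa=l)(N/2)^k.
\end{align*}
By \eqref{small}, for large $U$ we have $\E[w_k;\kappa\geq k]\geq N^k/2$ and $\E[w_k;F,\kappa\geq k]\geq(N/2)^k/(8a)$. On $\{\kappa\geq k\}$ we have $w_k=2^{K(u_0,u_k]}$ and $|\log(m(u_k)/z^k_{\min})|\leq1$. Since $[e^{-1},e^2]\subset[1/3,8]$, \eqref{low} follows.
\end{proof}

\section{Tail estimates}\label{sec:tail}

Fix $U$ as in Theorem \ref{fast} (ii) and let $b=U^2$. Let $E_1(x)$ be the event that for some $s\in[b,6x^2]$,
\[
M(s)>x\sqrt s\qquad\text{and}\qquad M(v)>\sqrt v\ \text{ for all }v\in[b,s].
\]
Let $E_0(x)$ be the event that this holds with $s=T_n$, for some $n$ such that $Y_n>x\sqrt{T_n}$. Recall $q_0$ and $q_1$ from \eqref{q}.

\begin{thm}\label{tail}
There is $x_0$ such that the following holds for $x\geq x_0$.

(i) If $s\geq x^2M(0)^2$ then
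\begin{align*}
\E\,\#\{n:\ s<T_n\leq es,\ Y_n\geq x\sqrt{T_n}\}&\leq Cq_0(x),\\
\P\big(M(v)\geq x\sqrt v\text{ for some }v\in[s,es]\big)&\leq Cq_1(x).
\end{align*}

(ii) On $\{M(1)\leq1\}$ we have $\P(E_i(x)\mid\F_1)\geq cq_i(x)$ for $i=0,1$.
\end{thm}

The first three lemmas below serve part (i), and the last two serve part (ii).

\begin{lemma}\label{crude}
If $M(0)\leq1$, $\theta\in[1/2,2]$ and $t\geq1$ then $\E e^{\theta M(t)}\leq Ct^Ce^{\theta^2t/2}$.
\end{lemma}
\begin{proof}
By scaling and Lemma \ref{line}, it suffices to treat $\theta=1$, $M(0)\leq2$ and integer $t$. For a particle at time $t$ with ancestral line $R$, let $k\in\{1,\dots,t\}$ be the smallest integer such that $R(s)\geq s/4$ on $(k,t]$. By Lemma \ref{line}, $R(k)\leq2+k/4+\Delta(k-1,k)$. The expected sum of $e^{V_i(k)}$ over the particles that satisfy this inequality at time $k$ is at most $Ce^{k/4}$. If $R(s)\geq s/4$ on $(k,t]$ then Lemma \ref{moments}, applied on dyadic intervals, gives $\E^R_{k,z}2^{K(k,t]}\leq Ct^C$. By Lemma \ref{many},
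\[
\E\sum_je^{V_j(t)}\leq Ct^C\sum_{k=1}^te^{k/4}e^{(t-k)/2}\leq Ct^Ce^{t/2}.\qedhere
\]
\end{proof}

Call a particle \emph{bad at time} $r$ if its ancestral line is not $1$-regular on $[r-1,r]$, or if $M(s)>3s$ for some $s\in[r-1,r]$.

\begin{lemma}\label{bad}
If $M(0)\leq1$ then, for large $r$,
\[
\E\sum_{i\text{ bad at time }r}e^{V_i(r)-r/2}\leq C\exp(-cr^{1/3}).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{line}, if $i$ is bad then $\Delta(r-1,r)>r^{2/3}/4$, or $|V_i(r)-r|>r^{2/3}/2$, or $M(r)>2r$. In the first case use $V_i(r)\leq M(r-1)+\Delta(r-1,r)$. By independence, \eqref{gauss} and Lemma \ref{crude}, the contribution is at most $Cr^C\exp(-cr^{4/3})$. For the other two cases put $\theta=1\pm r^{-1/3}/2$, and apply Lemma \ref{crude} to the right hand sides of
\begin{align*}
e^{V_i(r)-r/2}\1_{\{\pm(V_i(r)-r)>r^{2/3}/2\}}&\leq e^{\theta V_i(r)-\theta^2r/2}\exp(-r^{1/3}/8),\\
e^{M(r)-r/2}\1_{\{M(r)>2r\}}&\leq e^{2M(r)-2r}e^{-r/2}.\qedhere
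\end{align*}
\end{proof}

\begin{lemma}\label{unit}
Let $M(0)\leq1$, let $t$ be a large integer, and let $H$ be the number of jumps in $(t,t+1]$ that land in $[t,\infty)$. Then
\[
\E H\leq Ct^{-3/2}(\log t)^{\alpha-1}e^{-t/2},\qquad\P\Big(\max_{[t,t+1]}M\geq t\Big)\leq Ct^{-1/2}(\log t)^\alpha e^{-t/2}.
\]
\end{lemma}
\begin{proof}
Let $\Sigma=\sum_j\exp(V_j(t)-t/2-|V_j(t)-t|)$. We first show that
\begin{equation}\label{sigma}
\E\Sigma\leq Ct^{-1/2}(\log t)^\alpha,\qquad\E\big[\Sigma e^{-m(t)^2/32}\big]\leq Ct^{-3/2}(\log t)^{\alpha-1}.
\end{equation}
We may take $r_0$ in Theorem \ref{fast} to be a large integer. Classify the particles $j$ by the last integer $r\in(r_0,t]$ at which the ancestor of $j$ is bad, with $r=r_0$ if there is none. If $r<t$ then the ancestral line is $1$-regular on $[r,t]$ and the other particles satisfy $G(r,t)$. Let $i$ be a particle at time $r$. By Lemma \ref{many} and the Cameron-Martin formula, its descendants in class $r$ contribute to $\E[\Sigma\mid\F_r]$ at most
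\[
e^{V_i(r)-r/2}\int\1_{\{R\text{ is $1$-regular on }[r,t]\}}e^{-|R(t)-t|}\,\E^R_{r,z}\big[2^{K(r,t]};G(r,t)\big]P^1(dR),
\]
where $P^1$ is the law of Brownian motion with drift $1$ starting from $V_i(r)$. For $r\leq t/2$ the density of $R(t)$ is at most $Ct^{-1/2}$, so by \eqref{up1} the integral is at most $Ct^{-1/2}(\log t)^\alpha$. If we insert the factor $e^{-m(t)^2/32}$ then \eqref{up0} gives $Ct^{-3/2}(\log t)^{\alpha-1}$ instead. The case when the guide is the lowest particle is negligible here, because $R(t)\geq t/2$. For $r>t/2$ the integral is at most $C(\log t)^\alpha$. Now sum over $i$ and $r$, using Lemma \ref{crude} for $r=r_0$ and Lemma \ref{bad} for $r_0<r\leq t$. This proves \eqref{sigma}.

Write $\omega=\omega(t,t+1)$ and $\Delta=\Delta(t,t+1)$. If $M$ reaches $[t,\infty)$ during $[t,t+1]$ then $\Delta\geq t-M(t)$, and therefore
\[
1\leq e^{2\Delta}\min\big(1,e^{2(M(t)-t)}\big)\leq e^{2\Delta}e^{-t/2}\Sigma.
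\]
If $H>0$ then, in addition, $\omega\geq m(t)$. Hence $H\leq He^{2\Delta+\omega^2/32}e^{-t/2}\Sigma e^{-m(t)^2/32}$. By the Cauchy-Schwarz inequality, \eqref{gauss} and Lemma \ref{moments}, $\E[(1+H)e^{2\Delta+\omega^2/32}\mid\F_t]\leq C$. Both claims now follow from \eqref{sigma}.
\end{proof}

\begin{lemma}\label{minor}
Let $\Gamma\subset(0,\infty)^N$ be compact and $u\in[U,U^2]$. On $\{M(1)\leq1\}$, the law of $V(u)$ given $\F_1$ dominates $c(N,\Gamma)$ times Lebesgue measure on $\Gamma$.
\end{lemma}
\begin{proof}
All jumps are upward, so $W_i(2)-W_i(1)\leq V_i(2)\leq1+\Delta(1,2)$. Hence $V(2)\in[1,C]^N$ with probability at least $c$. From then on, keep only the paths without jumps in $[2,u]$. The transition density of killed Brownian motion is bounded below on compact sets.
\end{proof}

The proof of the next lemma uses the method of mixtures of Robbins and Siegmund \cite{RS}.

\begin{lemma}\label{mixture}
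Let $u_0\in[U,U^2]$ and let $P$ be the law of Brownian motion $R$ starting from a point of $[u_0,u_0+1]$ at time $u_0$. Let $\tau=\inf\{s\geq u_0:R(s)=x\sqrt s+2\}$. Let $\mathcal R$ be the event that $\tau<\infty$ and $R$ is $\theta$-regular on $[u_0,\tau]$ for some $\theta\in[1,2]$. For large $x$, we have $x^2/7\leq\tau\leq5x^2$ on $\mathcal R$, and $P(\mathcal R)\geq cxe^{-x^2/2}$.
\end{lemma}
\begin{proof}
The first claim follows from $\tau/2\leq x\sqrt\tau+2\leq5\tau/2$. Let $P^\theta$ be the law with drift $\theta\in\Theta=[1,1+U^{-2}]$. Since $|R(u_0)-\theta u_0|\leq1$, with $P^\theta$-probability at least $c$ the path is $\theta$-regular on $[u_0,\infty)$, and then $\tau<\infty$. Thus $\int_\Theta P^\theta(\mathcal R)d\theta\geq c$. The likelihood ratio $dP^\theta/dP$ at time $\tau$ is at most $C\exp(\theta R(\tau)-\theta^2\tau/2)$. On $\mathcal R$,
\[
\int_\R e^{\theta R(\tau)-\theta^2\tau/2}d\theta=\sqrt{2\pi/\tau}\,e^{R(\tau)^2/(2\tau)}\leq Cx^{-1}e^{x^2/2}.
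\]
Therefore $c\leq Cx^{-1}e^{x^2/2}P(\mathcal R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
(i) Let $t=\lfloor x^2\rfloor$. Cover $[s,es]$ by $t+1$ consecutive intervals $[s',s'(1+1/t)]$ with $s'\geq s$. Brownian scaling maps such an interval onto $[t,t+1]$. The scaled process starts in $(0,1]^N$, and $x\sqrt v\geq t$ for $v\geq t$. Apply Lemma \ref{unit} and add the $t+1$ bounds.

(ii) Choose $u_0\in[U,U^2)$ and $k$ so that $u_k=x^{4/3}$. Then $2^k\geq c\log x$, so
\[
N^k\geq c(\log x)^\alpha,\qquad(N/2)^k\geq c(\log x)^{\alpha-1}.
\]
The events $E_i(x)$ do not depend on the process before time $u_0$. By Lemma \ref{minor} we lose only a constant factor if we assume that, at time $u_0$, the first particle is uniform on $[u_0,u_0+1]$ and the others are distributed, independently of it, as $z$ in Theorem \ref{fast} (ii).

Let $\mathcal R'$ be the part of $\mathcal R$ where $|R(s)-R(\tau)|\leq1/2$ on $[\tau,\tau+1]$ and $R>0$ on $[\tau,6x^2]$. On $\mathcal R$ we have $R(\tau)\geq x^2/3$, so $P(\mathcal R')\geq cxe^{-x^2/2}$ by the strong Markov property. The function $x\sqrt s$ grows by at most $\sqrt7/2<3/2$ over $[\tau,\tau+1]$. Hence, on $\mathcal R'$, we have $R(s)>x\sqrt s$ on $[\tau,\tau+1]$, and $R(s)>\sqrt s$ on $[u_0,\tau+1]$.

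It follows that $E_1(x)$ occurs if the ancestral line of some particle at time $6x^2$ belongs to $\mathcal R'$. If there is also a jump onto that line in $(\tau,\tau+1]$ then $E_0(x)$ occurs. There are only $N$ ancestral lines, so Lemma \ref{many} gives
\begin{align*}
\P(E_1(x))&\geq\frac1N\int_{\mathcal R'}\E^R\big[2^{K(u_0,u_k]}\big]P(dR),\\
\P(E_0(x))&\geq\frac1N\int_{\mathcal R'}\E^R\big[2^{K(u_0,u_k]};K(\tau,\tau+1]\geq1\big]P(dR),
\end{align*}
where we also average over the starting points. The bound for $E_1(x)$ follows from \eqref{low}.

For fixed $R\in\mathcal R'$ the time $\tau$ is nonrandom, and $\tau-u_k\in[x^2/8,5x^2]$. The hitting time of $0$ from a point $y$ has density $y(2\pi s^3)^{-1/2}e^{-y^2/(2s)}$. So if $m(u_k)\in[x/3,8x]$ then, with conditional probability at least $cx^{-2}$, the lowest free particle makes its next jump in $(\tau,\tau+1]$ and lands on the guide. By \eqref{low},
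\[
\P(E_0(x))\geq cxe^{-x^2/2}x^{-2}(N/2)^k\geq cq_0(x).\qedhere
\]
\end{proof}

\section{Integral test and Law of Iterated Logarithm}\label{sec:test}

We can now prove our main result.

\begin{thm}\label{main}
Let $N\geq2$, let $V(0)\in(0,\infty)^N$, and let $\psi:[1,\infty)\to[2,\infty)$ be nondecreasing.

(i) The probability that $Y_n>\sqrt{T_n}\,\psi(T_n)$ for infinitely many $n$ is $0$ if
\[
\int_1^\infty\frac{(\log\psi(t))^{\log_2N-1}}{\psi(t)}\,e^{-\psi(t)^2/2}\,\frac{dt}t
\]
is finite, and it is $1$ otherwise.

(ii) The probability that $M(t)>\sqrt t\,\psi(t)$ for arbitrarily large $t$ is $0$ if
\[
\int_1^\infty\psi(t)(\log\psi(t))^{\log_2N}e^{-\psi(t)^2/2}\,\frac{dt}t
\]
is finite, and it is $1$ otherwise. The same holds for the spine $Z$ in place of $M$.
\end{thm}

We will use L\'evy's conditional Borel-Cantelli lemma: if $(\mathcal H_l)$ is a filtration and $F_l\in\mathcal H_{l+1}$ then, a.s., infinitely many $F_l$ occur if and only if $\sum_l\P(F_l\mid\mathcal H_l)=\infty$. As in \cite[Sec.~6]{LDM}, we combine it with a positive frequency of favorable starting times.

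\begin{lemma}\label{freq}
Almost surely, the set $\{n\geq1:M(b^n)\leq b^{n/2}\}$ has lower density at least $c$.
\end{lemma}
\begin{proof}
We have $M(b^n)\leq M(0)+\Delta(0,b^n)$. Brownian scaling is ergodic, so $b^{-n/2}\Delta(0,b^n)$ is a stationary ergodic sequence. Its terms are below $1/2$ with positive probability.
\end{proof}

\begin{lemma}\label{spine}
Let $\sigma$ be a finite stopping time and $a=M(\sigma)$. There is an event in $\F_{\sigma+a^2}$, with probability at least $c$ given $\F_\sigma$, on which $Z(\sigma)=M(\sigma)$.
\end{lemma}
\begin{proof}
Let $i$ be a highest particle at time $\sigma$. Require that during $[\sigma,\sigma+a^2]$ it stays within $a/4$ of $a$, and that every other particle hits $0$, jumps onto $i$, and then stays within $a/4$ of its landing point. These are conditions on separate Brownian motions and targets. By scaling and the strong Markov property each has probability at least $c$. When they hold, all particles at time $\sigma+a^2$ descend from $i$.
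\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $i=0$ for part (i) and $i=1$ for part (ii). Increase $x_0$ so that $q_i$ is decreasing on $[x_0,\infty)$.

Suppose that $\int q_i(\psi(t))dt/t<\infty$. Then $\psi(t)\to\infty$. Replacing $\psi(t)$ by $\min(\psi(t),\log t)$ for large $t$ keeps the integral finite and enlarges the events. Now Theorem \ref{tail} (i) applies with $s=e^n$ and $x=\psi(e^n)$ for large $n$, and $\sum_nq_i(\psi(e^n))<\infty$. The Borel-Cantelli lemma gives the claims for $Y_n$ and $M$, and hence for $Z\leq M$.

Suppose that the integral is infinite. We may replace $\psi$ by $\max(\psi,x_0)$. Let $x_n=\psi(b^{2n})$ for $n\geq1$. The sequence $q_i(x_n)$ is nonincreasing and has infinite sum. Let $n_1<n_2<\dots$ be the elements of the set in Lemma \ref{freq}. Since $n_l/l$ is a.s.\ bounded, $\sum_lq_i(x_{n_l})=\infty$, a.s. The indices $n$ with $6x_n^2>b^n$ make a finite contribution to this sum.

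Let $F_l$ be the event that $n=n_l$ satisfies $6x_n^2\leq b^n$ and $E_i(x_n)$ occurs for the process $b^{-n/2}V(b^n\,\cdot\,)$. Let $\mathcal H_l$ be the $\sigma$-field at the stopping time $b^{n_l}$. By Theorem \ref{tail} (ii), $\sum_l\P(F_l\mid\mathcal H_l)=\infty$, a.s. If $s$ is a time as in the definition of $E_i(x_n)$ then $M(v)>\sqrt v$ on $[b^{n+1},sb^n]$, so $sb^n<b^{n_{l+1}}$. Thus $F_l\in\mathcal H_{l+1}$, and infinitely many $F_l$ occur, a.s. On $F_l$ we have $sb^n\leq b^{2n}$, so $\psi(sb^n)\leq x_n$. This proves the claims for $Y_n$ and $M$.

It remains to treat the spine. The function $\wt\psi=\psi+1/\psi$ is nondecreasing and $q_1(\wt\psi)\geq cq_1(\psi)$. By the result for $M$, the stopping times $\sigma_0=1$,
\[
\sigma_{l+1}=\inf\{t\geq\sigma_l+M(\sigma_l)^2+1:\ M(t)\geq\sqrt t\,\wt\psi(t)\}
\]
are finite. Continuity of $M$ and monotonicity of $\wt\psi$ give $M(\sigma_l)>\sqrt{\sigma_l}\,\psi(\sigma_l)$ for $l\geq1$. By Lemma \ref{spine} and L\'evy's lemma, $Z(\sigma_l)=M(\sigma_l)$ for infinitely many $l$, a.s.
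\end{proof}

Let $L_k$ denote the $k$-times iterated natural logarithm.

\begin{corol}\label{expansion}
For every $N\geq2$, a.s.,
\begin{align*}
\limsup_{n\to\infty}\frac{Y_n^2/T_n-2L_2(T_n)-L_3(T_n)}{L_4(T_n)}&=2\log_2N,\\
\limsup_{t\to\infty}\frac{Z(t)^2/t-2L_2(t)-3L_3(t)}{L_4(t)}&=2+2\log_2N.
\end{align*}
The second formula also holds for $M$. In particular, \eqref{lil} is true for every $N\geq2$.
\end{corol}
\begin{proof}
Take $\psi^2=2L_2+(1+2i)L_3+\beta L_4$ for large $t$. Then $q_i(\psi)$ is comparable to $L_1^{-1}L_2^{-1}L_3^{\alpha-1+i-\beta/2}$. So the integral is finite if and only if $\beta>2\alpha+2i$.
\end{proof}

\begin{remark}
The second formula shows that the laws of the spines for different $N$ are mutually singular. Each is also singular with respect to the law of the three-dimensional Bessel process, for which that upper limit is infinite. For $N=2$ the last statement is the main result of \cite{BT}, proved there by a different method.
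\end{remark}

\section{Application to the stochastic recursion}\label{sec:rec}

We return to the sequence \eqref{rec}. For $N=2$, Theorems 4.1 and 6.1 of \cite{LDM} give $\eps\log\P(X<\eps)\to-1/2$ for the solution $X$ of the fixed point equation, and $\liminf X_n\log n=1/2$, a.s. The next theorem sharpens both statements and extends them to all $N$.

\begin{thm}\label{recthm}
For every $N\geq2$ there is a probability measure $\mu_N$ on $(0,\infty)$ with the following properties, for every starting point.
\begin{enumerate}[(i)]
\item For each Borel set $\Gamma$, $\ n^{-1}\#\{1\leq k\leq n:X_k\in\Gamma\}\to\mu_N(\Gamma)$, a.s.
\item For small $\eps>0$,
\[
c\leq\frac{\mu_N((0,\eps))}{\sqrt\eps\,(\log(1/\eps))^{\log_2N-1}e^{-1/(2\eps)}}\leq C.
\]
\item If $\eps_n\downarrow0$ then $\P(X_n<\eps_n\text{ i.o.})$ is $0$ when $\sum_n\mu_N((0,\eps_n))<\infty$, and it is $1$ otherwise.
\end{enumerate}
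\end{thm}
\begin{proof}
The paths $\Phi_n=(b^{-n/2}V(b^ns))_{1\leq s\leq b}$ form a time-homogeneous Markov chain. Consider the set of paths that end in $(0,\sqrt b]^N$. By Lemma \ref{minor}, the two-step transition laws from this set dominate a fixed nonzero measure, so it is a small set. By Lemma \ref{freq} it is visited with positive lower frequency from every state. Hence the chain is Harris recurrent. It is positive, because a null Harris chain visits small sets with frequency zero (see \cite[Chs.~9, 10, 17]{MT}). For a positive Harris chain, averages of a nonnegative function converge a.s.\ to its stationary mean, from every state \cite[Thm.~17.1.7]{MT}. So there is a nonrandom measure $\mu$ such that, a.s.,
\begin{equation}\label{lln}
n^{-1}\#\{k\geq1:\ T_k\leq b^n,\ X_k\in\Gamma\}\to\mu(\Gamma).
\end{equation}

We claim that $\mu$ is finite. The function $\log|v|$ is subharmonic on $\R^N\setminus\{0\}$. By It\^o's formula, $\log|V(t)|-\log|V(0)|$ is the sum of a local martingale, a nonnegative drift term and positive jumps. On $[0,t]$ the local martingale is bounded above by the integrable variable $\log(\sqrt N(M(0)+\Delta(0,t))/|V(0)|)$, so its mean is nonnegative. With conditional probability at least $1/(N-1)$ a jump lands on a highest particle, and then $\log|V|$ grows by at least $\frac12\log(1+1/N)$. Hence the expected number of jumps by time $t$ is at most $C\log t$ for large $t$. Fatou's lemma proves the claim.

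Let $x=\eps^{-1/2}\geq x_0$. Fatou's lemma and Theorem \ref{tail} (i) give $\mu((0,\eps))\leq Cq_0(x)$. For the reverse bound, use the events $F_l$ from the proof of Theorem \ref{main}, with $i=0$ and $x_n\equiv x$. By the strong law for bounded martingale differences, their lower frequency is at least $cq_0(x)$. Each $F_l$ provides an index $k$ with $X_k<\eps$ and $b^{n_l}<T_k<b^{n_{l+1}}$. So Lemma \ref{freq} yields $\mu((0,\eps))\geq cq_0(x)$. Parts (i) and (ii) follow, with $\mu_N$ equal to the normalized $\mu$.

By \eqref{lln}, $n/\log T_n$ converges a.s.\ to a constant $\beta\in(0,\infty)$. For large $t$ put $\psi_-(t)=\eps_{\lceil(\beta/2)\log t\rceil}^{-1/2}$ and $\psi_+(t)=\eps_{\lceil2\beta\log t\rceil}^{-1/2}$. Then $\psi_-(T_n)\leq\eps_n^{-1/2}\leq\psi_+(T_n)$ for large $n$. By (ii), each of the integrals $\int^\infty q_0(\psi_\pm(t))dt/t$ is finite exactly when the series in (iii) is. Theorem \ref{main} (i) gives (iii).
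\end{proof}

\begin{remark}\label{rem:kw}
For $N=2$, part (ii) can also be deduced from \cite{Kw}. It is proved there that for two particles driven by a symmetric process with a finite reference measure, that measure is stationary for the branching points. The process $e^{-s/2}V(e^s)$ is driven by the Ornstein-Uhlenbeck process. So $\mu_2$ is the law of $\xi^{-2}$ for a standard normal $\xi$, in agreement with (ii). For $N\geq3$ we do not know whether the ratio in (ii) has a limit.
\end{remark}

\appendix
\section{}

We prove Lemma \ref{smooth} by removing a small shift of one particle with the help of a drift. The choice of the drift comes from the work of Thalmaier and Wang \cite{TW} on gradient estimates.

\begin{lemma}\label{drift}
Let $W$ be Brownian motion in $\R^{N-1}$ starting from $0$, and let $\sigma$ be its exit time from the ball with center $0$ and radius $\rho=1/(4(N+1))$. There is an adapted process $\phi\geq0$, vanishing after $\sigma$, such that $\int_0^\infty\phi\,dt=1$, a.s., and $\E\int_0^\infty\phi^2dt\leq C$.
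\end{lemma}
\begin{proof}
Let $f(v)=(\rho^2-|v|^2)^{-2}$ and $\Lambda(t)=\int_0^tf(W(s))ds$. In the ball, the Laplacian of $f$ is at most $2C_1f^2$ for some $C_1$. Hence $f(W)e^{-C_1\Lambda}$ is a nonnegative local supermartingale on $[0,\sigma)$, and its paths are bounded. Since $f(W(t))\to\infty$ as $t\uparrow\sigma$, we have $\Lambda(\sigma-)=\infty$. Let $\phi=f(W)$ until $\Lambda$ reaches $1$, and $\phi=0$ afterwards. By optional stopping,
\[
\E\int_0^\infty\phi^2dt=\int_0^1\E f\big(W(\Lambda^{-1}(s))\big)ds\leq e^{C_1}f(0).\qedhere
\]
\end{proof}

We need two facts about relative entropy. If $W$ is Brownian motion and $g$ is adapted then the entropy of the law of $W+\int_0^\cdot g\,dt$ relative to Wiener measure is at most $\frac12\E\int_0^\infty|g|^2dt$; see \cite[Prop.~1]{Le}. For probability measures $P$ and $Q$, the integral $\int(\sqrt{dP}-\sqrt{dQ})^2$ is at most the entropy of $P$ relative to $Q$. Hence so is $(P(F)^{1/2}-Q(F)^{1/2})^2$, for every event $F$.

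\begin{proof}[Proof of Lemma \ref{smooth}]
By the triangle inequality we may change one coordinate at a time, by a factor of at most $2$. By symmetry and scaling we may assume that $z_1=1$, $\wt z_1=1+\delta$ with $0<\delta\leq1$, and the other coordinates agree. We need the bound $C\delta$.

Run the absorbing system from $z$, driven by $W=(W_1,\dots,W_{N-1})$, and take $\sigma$ and $\phi$ from Lemma \ref{drift}. Since $\Delta(0,\sigma)\leq1/2$, no descendant of particle $1$ hits $0$ by time $\sigma$. At each time $t$, raise all descendants of particle $1$ by $\delta(1-\int_0^t\phi\,ds)$. This amount is nonnegative and vanishes for $t\geq\sigma$, so the times of visits to $0$ do not change. The raised process is the absorbing system starting from $\wt z$, with the same targets, driven by the paths
\[
\wt W_i(t)=W_i(t)-\delta\int_0^t\phi(s)\1_{\{i\text{ is a descendant of particle $1$ at time }s\}}ds .
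\]
It has the same arrival times. In other words, the map which produces the law of $\zeta$ under $\Q_{\wt z}$ from $W$ and the targets produces the law of $\zeta$ under $\Q_z$ from $\wt W$ and the targets.

Given the targets, the drift in $\wt W$ is adapted to $W$. So the entropy of the joint law of $\wt W$ and the targets, relative to that of $W$ and the targets, is at most $\frac12(N-1)\delta^2\,\E\int_0^\infty\phi^2dt\leq C\delta^2$. The second fact stated above completes the proof.
\end{proof}

\end{document}
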